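\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\al}{{\boldsymbol{\alpha}}}
\newcommand{\be}{{\boldsymbol{\beta}}}
\newcommand{\ga}{{\boldsymbol{\gamma}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
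\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}

\title{Nonnegative Polynomials and Clusters of Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sums of nonnegative circuit polynomials (SONC) certify nonnegativity of sparse polynomials, and several conditions on the support are known under which every nonnegative polynomial has such a certificate. In this paper, we determine all signed supports with this property. There are exactly two obstructions: a connected family of circuits that is split by a hyperplane, and a connected family of circuits whose inner terms cannot be negative simultaneously. No assumption is made on the Newton polytope, the position of the negative terms or their signs. We deduce the classification for unsigned supports, and show that recognizing the property is coNP-complete but takes polynomial time in fixed dimension. The proof also characterizes the exactness of conditional SAGE certificates over an arbitrary convex set.
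\end{abstract}

\section{Introduction}
Hilbert determined the degrees and numbers of variables for which every nonnegative polynomial is a sum of squares. For sparse polynomials there is a second family of certificates, built on the inequality of arithmetic and geometric means (AM/GM). It originates in Reznick's agiforms \cite{re} and comprises the \emph{sums of nonnegative circuit polynomials} (SONC) of Iliman and de Wolff \cite{iw} and the \emph{sums of AM/GM exponentials} (SAGE) of Chandrasekaran and Shah \cite{cs}. The strength of these certificates depends on the exponents and on the signs of the coefficients.

A nonnegative polynomial that is not a sum of monomial squares can be written as
\begin{equation}\label{eq:f}
f=\sum_{\al\in\A}c_\al\x^\al-\sum_{\be\in\B}\eps_\be d_\be\x^\be,\qquad c_\al>0,\quad d_\be>0,
\end{equation}
where $\A\subseteq(2\N)^n$ and $\B\subseteq\N^n\cap\conv(\A)$ are disjoint nonempty finite sets, $\eps\in\{\pm1\}^\B$, and $\eps_\be=1$ whenever $\be\in(2\N)^n$; see \cite[Theorem 3.6]{re}. We call such a triple $(\A,\B,\eps)$ a \emph{signed support}, and we call it \emph{exact} if every nonnegative polynomial of the form \eqref{eq:f} is a SONC polynomial. The counterpart of Hilbert's problem is then: which signed supports are exact?

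The known answers are mostly sufficient conditions. They concern \emph{orthant-dominated} supports, for which some $\bv\in\{\pm1\}^n$ satisfies $\bv^\be=\eps_\be$ for all $\be\in\B$, or, what amounts to the same, nonnegativity on the positive orthant. Iliman and de Wolff \cite{iw} treated the case in which $\A$ is the vertex set of a simplex. Wang \cite{wang}, and independently Murray, Chandrasekaran and Wierman \cite{mcw1}, treated the case $|\B|=1$; the latter paper also covers certain supports that can be partitioned into faces. For several negative terms in the interior of the Newton polytope, Wang \cite[Theorem 4.1]{wang} proved exactness provided that the polytope has a simple vertex and $\B$ lies on one side of each hyperplane spanned by points of $\A$. Feliu, Ferrer and Telek \cite{fft} removed the simple vertex. They proved exactness when $\B$ is interior and the support is \emph{nonseparable}, meaning that every regular subdivision of $\A$ has a cell containing $\B$. (They credit this notion to a forthcoming paper, which we have not seen.) They record the characterization of all exact signed supports as an open question. For unsigned supports, Forsg{\aa}rd and de Wolff \cite{fw} characterized equality of the two cones on the positive orthant under a genericity assumption.

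The first contribution of this paper is a complete answer. A \emph{circuit} of $(\A,\B)$ is a set $T\cup\{\be\}$, where $T\subseteq\A$ is affinely independent and $\be\in\B$ lies in the relative interior of $\conv(T)$. The points of $T$ are its \emph{outer points} and $\be$ is its \emph{inner point}. A \emph{cluster} is a nonempty family of circuits that is connected when two circuits are joined whenever they share a point. A hyperplane $H$ \emph{splits} a cluster with set of outer points $V$ if
\begin{itemize}
\item each circuit of the cluster lies in one of the two closed half-spaces bounded by $H$, and
\item $V\not\subseteq H$, and $\conv(\A\cap H)$ meets the relative interior of $\conv(V)$.
\end{itemize}
For instance, on the line the point $2$ splits the cluster formed by $\{0,1,2\}$ and $\{2,3,4\}$. This is the configuration behind the nonnegative polynomial $1+4x^2+x^4-3x-3x^3$, which is shown in \cite{wang} not to be a SONC polynomial.

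\begin{theorem}\label{thm:main}
A signed support $(\A,\B,\eps)$ is exact if and only if both of the following hold:
\begin{itemize}
\item[\rm(G)] no hyperplane splits a cluster;
\item[\rm(S)] for every cluster there is $\bv\in\{\pm1\}^n$ with $\bv^\be=\eps_\be$ for all its inner points $\be$.
\end{itemize}
\end{theorem}

On the positive orthant, with real exponents allowed, the criterion is (G) alone (Corollary \ref{cor:orthant}), which answers the question in \cite{fft}. We also obtain the classification of unsigned supports, with no genericity assumption (Corollary \ref{cor:unsigned}).

Nonseparability is not necessary for exactness in general (Example \ref{ex:plane}). Our second contribution is that it is necessary in the setting of \cite[Theorem 4.1]{wang} and \cite{fft}, and that so is orthant domination.

\begin{theorem}\label{thm:interior}
Suppose that $\B$ lies in the relative interior of $\conv(\A)$. Then $(\A,\B,\eps)$ is exact if and only if it is orthant-dominated and every simplex with vertices in $\A$ that contains the barycenter of $\B$ contains $\B$. The ``if'' part holds without the assumption on $\B$.
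\end{theorem}

Thirdly, we determine how hard the criterion is to test. Exponents are encoded in binary.

\begin{theorem}\label{thm:complexity}
For fixed $n$, exactness of a signed support can be decided in polynomial time. If $n$ is part of the input, the problem is coNP-complete, even for $|\B|=2$.
\end{theorem}

The analytic part of the proof works over any convex set in logarithmic coordinates. It therefore also characterizes exactness of the conditional SAGE certificates of \cite{mcw2} (Corollary \ref{cor:conditional}). An extension to constrained nonnegativity was asked for in \cite[Section 6]{wang}; for constrained results on Newton simplices, see \cite{aetw}. We build on two earlier ideas: the description of the dual cone \cite{cs,dnt,knt,mcw2}, and the link between the boundary of the SONC cone and regular subdivisions discovered in \cite{fw}.

Section \ref{sec:pre} fixes notation and introduces carriers. Section \ref{sec:convex} characterizes exactness in terms of height functions. In Section \ref{sec:general} we eliminate the height functions and prove Theorem \ref{thm:main}. Theorems \ref{thm:interior} and \ref{thm:complexity} are proved in Section \ref{sec:interior}, and Section \ref{sec:end} lists some remaining questions.

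\section{Preliminaries}\label{sec:pre}
\subsection{Notation and decompositions without cancellation}
We write $\R_+$ for the positive and $\R_{\ge0}$ for the nonnegative reals, $P^\circ$ for the relative interior of a polytope $P$, and $\supp(u)$ for the set of indices of the nonzero coordinates of a vector $u$. Exponentials and logarithms of vectors are taken coordinatewise. Simplices may have any dimension.

A \emph{circuit polynomial} has the form $\sum_{\al\in T}c_\al\x^\al-d\x^\be$ with $T\subseteq(2\N)^n$ affinely independent, $c_\al>0$ and $\be\in\conv(T)^\circ$. A \emph{SONC polynomial} is a sum of nonnegative circuit polynomials and monomial squares. We need only one fact about them.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{wang}; see also \cite{mcw1}}]\label{thm:wang}
The polynomial \eqref{eq:f} is a SONC polynomial if and only if it is a sum, over $\be\in\B$, of nonnegative polynomials $\sum_{\al\in\A}c_{\be\al}\x^\al-\eps_\be d_\be\x^\be$ with all $c_{\be\al}\ge0$.
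\end{theorem}

More generally, let $\A,\B\subseteq\R^n$ be disjoint nonempty finite sets and let $X\subseteq\R^n$ be a nonempty convex set. A \emph{signomial} with signed support $(\A,\B)$ is a function
\begin{equation}\label{eq:sig}
\z\mapsto\sum_{\al\in\A}c_\al e^{\ip{\al}{\z}}-\sum_{\be\in\B}d_\be e^{\ip{\be}{\z}},\qquad c_\al>0,\quad d_\be>0.
\end{equation}
It is \emph{$X$-SAGE} if it is a sum of exponential sums with exponents in $\A\cup\B$, each of which is nonnegative on $X$ and has at most one negative coefficient. In that case one can take one summand for each $\be\in\B$, with exponents in $\A\cup\{\be\}$ \cite[Section 3.1]{mcw2}. For $X=\R^n$, being $X$-SAGE is equivalent to being a sum of nonnegative circuit signomials and positive terms \cite{mcw1}.

The following language covers both settings. Let $\cL$ be the convex set of affine functions $\ell(\ga)=\ip{\ga}{\z}+t$ with $\z\in X$ and $t\in\R$, and let $\Sigma\subseteq\{\pm1\}^\B$ be nonempty. A pair $(c,d)\in\R_+^\A\times\R_+^\B$ is \emph{nonnegative} if
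\begin{equation}\label{eq:nonneg}
\sum_{\al\in\A}c_\al e^{\ell(\al)}\ge\sum_{\be\in\B}s_\be d_\be e^{\ell(\be)}\qquad\text{for all }\ell\in\cL,\ s\in\Sigma.
\end{equation}
It is \emph{decomposable} if $c$ belongs to the Minkowski sum $\sum_{\be\in\B}d_\be E_\be$, where
\[
E_\be:=\Big\{c\in\R_{\ge0}^\A\ \Big|\ \sum_{\al\in\A}c_\al e^{\ell(\al)}\ge e^{\ell(\be)}\text{ for all }\ell\in\cL\Big\}.
\]

\begin{remark}\label{rem:dictionary}
For $\Sigma=\{(1,\ldots,1)\}$, these two properties say that \eqref{eq:sig} is nonnegative on $X$ and that it is $X$-SAGE, respectively. For $X=\R^n$ and $\Sigma=\{(\eps_\be\bv^\be)_{\be\in\B}\mid\bv\in\{\pm1\}^n\}$, they say that \eqref{eq:f} is nonnegative and that it is a SONC polynomial. To see this, substitute $x_i=v_ie^{z_i}$ and use Theorem \ref{thm:wang}, noting that each single term $-\eps_\be d_\be\x^\be$ is negative on some orthant.
\end{remark}

\subsection{Envelopes and carriers}
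A \emph{height function} is a vector $h\in\R^\A$. For an affine function $\ell$, we write $\ell\le h$ if $\ell(\al)\le h_\al$ for all $\al\in\A$. The \emph{envelope} of $h$ is the convex function
\[
\check h(\ga):=\sup\{\ell(\ga)\mid\ell\in\cL,\ \ell\le h\}.
\]
Whether $\check h(\ga)$ is finite does not depend on $h$. \emph{We assume throughout that $\check h$ is finite on $\B$.} Nothing is lost, since otherwise no signomial \eqref{eq:sig} is nonnegative on $X$. For $X=\R^n$ the assumption reads $\B\subseteq\conv(\A)$, and for bounded $X$ it is automatic.

Let $\check h(\ga)$ be finite. The map $h\mapsto\check h(\ga)$ is concave and nondecreasing, and it commutes with the addition of constants. Hence its superdifferential
\[
\Lambda_h(\ga):=\{\lambda\in\R^\A\mid\check g(\ga)\le\check h(\ga)+\ip{\lambda}{g-h}\text{ for all }g\in\R^\A\}
\]
is a nonempty convex set of probability vectors. Taking $g=\ell|_\A$ and applying the AM/GM inequality, we get for all $\ell\in\cL$ and $\lambda\in\Lambda_h(\ga)$ that
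\begin{equation}\label{eq:amgm}
e^{\ell(\ga)-\check h(\ga)}\le\prod_{\al\in\A}\big(e^{\ell(\al)-h_\al}\big)^{\lambda_\al}\le\sum_{\al\in\A}\lambda_\al e^{\ell(\al)-h_\al}.
\end{equation}

\begin{definition}
The \emph{carrier} $C_h(\be)\subseteq\A$ of $\be\in\B$ is the union of the supports of the vectors in $\Lambda_h(\be)$. For $K\subseteq\B$, put $C_h(K):=\bigcup_{\be\in K}C_h(\be)$. A nonempty set $K\subseteq\B$ is \emph{$h$-connected} if the graph on $K$ that joins points with intersecting carriers is connected.
\end{definition}

By convexity, some vector in $\Lambda_h(\be)$ has support exactly $C_h(\be)$. Also by convexity, the barycenter $\bar\be$ of $K$ satisfies
\begin{equation}\label{eq:jensen}
\check h(\bar\be)\le\frac1{|K|}\sum_{\be\in K}\check h(\be),\quad\text{with equality if and only if $\check h$ is affine on }\conv(K).
\end{equation}

Suppose now that $X=\R^n$. For $\ga\in\conv(\A)$, let $Q(\ga)$ be the polytope of probability vectors $\lambda\in\R^\A$ with $\sum_\al\lambda_\al\al=\ga$. Its vertices are its elements with affinely independent support. We call $V\subseteq\A$ \emph{$h$-flat} if some affine function $\ell\le h$ agrees with $h$ on $V$. In other words, $V$ is part of one cell of the regular subdivision of $\A$ induced by $h$.

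\begin{lemma}\label{lem:lp}
Let $X=\R^n$, $\ga\in\conv(\A)$ and $\emptyset\ne K\subseteq\B$.
\begin{itemize}
\item[\rm(i)] $\check h(\ga)=\min\{\ip{\lambda}{h}\mid\lambda\in Q(\ga)\}$, and $\Lambda_h(\ga)$ is the face of $Q(\ga)$ formed by the minimizers.
\item[\rm(ii)] A vector $\lambda\in Q(\ga)$ belongs to $\Lambda_h(\ga)$ if and only if $\supp(\lambda)$ is $h$-flat.
\item[\rm(iii)] $\check h$ is affine on $\conv(K)$ if and only if $C_h(K)$ is $h$-flat.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are linear programming duality and complementary slackness. If $\check h$ is affine on $\conv(K)$, take $\ell\le h$ with $\ell(\bar\be)=\check h(\bar\be)$. Then $\ell=\check h$ on $K$, and complementary slackness gives $\ell=h$ on $C_h(K)$. Conversely, if $\ell\le h$ agrees with $h$ on $C_h(K)$, then $\check h=\ell$ on $\conv(C_h(K))$, which contains $K$.
\end{proof}

In particular, $C_0(\be)$ consists of the points of $\A$ on the smallest face of $\conv(\A)$ that contains $\be$.

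\section{Nonnegative signomials over convex sets}\label{sec:convex}
In this section $X$ and $\Sigma$ are arbitrary. We begin with a dual test for decomposability. It is a form of the known description of the dual SAGE cone \cite{cs,dnt,knt,mcw2}, and we include the proof because the behavior on the boundary of the orthant matters later. For $\be\in\B$, define
\[
M_\be(e^h):=e^{\check h(\be)}\quad(h\in\R^\A),\qquad\A_\be:=\bigcup_{h\in\R^\A}C_h(\be).
\]

\begin{lemma}\label{lem:dual}
The following hold.
\begin{itemize}
\item[\rm(i)] $M_\be$ extends continuously to $\R_{\ge0}^\A$ and depends only on the coordinates in $\A_\be$. Moreover, $M_\be(u)>0$ if and only if $\A_\be\subseteq\supp(u)$.
\item[\rm(ii)] A vector $c\in\R^\A_{\ge0}$ belongs to $E_\be$ if and only if $\ip cu\ge M_\be(u)$ for all $u\in\R_{\ge0}^\A$.
\item[\rm(iii)] A pair $(c,d)$ is decomposable if and only if $\ip cu\ge\sum_{\be\in\B}d_\be M_\be(u)$ for all $u\in\R_{\ge0}^\A$.
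\end{itemize}
\end{lemma}
\begin{proof}
(i) If $g=h$ on $\A_\be$, then the definition of $\Lambda_h(\be)$ gives $\check g(\be)\le\check h(\be)$, and by symmetry equality holds. A finite concave function is continuous, so $M_\be$ is defined, positive and continuous wherever the coordinates in $\A_\be$ are positive. Extend it by zero. For each $\al_0\in\A_\be$ there are $h$ and $\lambda\in\Lambda_h(\be)$ with $\lambda_{\al_0}>0$, and $M_\be(u)$ is at most a constant times $\prod_\al u_\al^{\lambda_\al}$. Hence the extension is continuous at the points with $u_{\al_0}=0$.

(ii) If $c\in E_\be$ and $\ell\in\cL$ satisfies $\ell\le h$, then $\ip c{e^h}\ge e^{\ell(\be)}$. Take the supremum over $\ell$ and use (i). For the converse, take $u=(e^{\ell(\al)})_\al$.

(iii) Necessity follows from (ii). The set $E=\sum_\be d_\be E_\be$ is convex and is stable under adding nonnegative vectors. It is closed, being a sum of closed subsets of $\R_{\ge0}^\A$. So if $c\notin E$, there is $u\in\R_{\ge0}^\A$ with $\ip cu<\inf_{c'\in E}\ip{c'}u$. This inequality survives a small increase of $u$, so we may assume $u=e^h$. For $\lambda\in\Lambda_h(\be)$, the vector $(\lambda_\al M_\be(u)/u_\al)_\al$ lies in $E_\be$ by \eqref{eq:amgm}, and its inner product with $u$ is $M_\be(u)$. Thus $\ip cu<\sum_\be d_\be M_\be(u)$.
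\end{proof}

We can now characterize exactness by height functions. The idea for sufficiency is that a generic boundary point of the decomposable cone has only one group of tight summands, because two groups with disjoint supports would impose two independent equations on the coefficients.

\begin{theorem}\label{thm:heights}
Every nonnegative pair $(c,d)$ is decomposable if and only if, for every $h\in\R^\A$ and every $h$-connected set $K\subseteq\B$,
\begin{itemize}
\item[\rm(a)] $\check h$ is affine on $\conv(K)$, and
\item[\rm(b)] some $s\in\Sigma$ satisfies $s_\be=1$ for all $\be\in K$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Sufficiency.} Suppose that $(c,d)$ is nonnegative but not decomposable. Keep $d$ fixed. For nonempty $W\subseteq\A$ and $J\subseteq\B$, put
\[
\rho_{W,J}(c):=\inf_{u\in\R_+^\A}\frac{\sum_{\al\in W}c_\al u_\al}{\sum_{\be\in J}d_\be M_\be(u)}.
\]
This is a nonnegative concave function on $\R_+^\A$. So it is continuous, and it is either identically zero or everywhere positive. It is homogeneous of degree one and involves only the coordinates in $W$. Consequently, if $W\cap W'=\emptyset$, the set on which $\rho_{W,J}=\rho_{W',J'}>0$ is closed in $\R_+^\A$ and has empty interior. By Lemma \ref{lem:dual}, $\rho_{\A,\B}(c)<1$. A small increase of $c$ preserves this inequality as well as \eqref{eq:nonneg}. We may therefore assume that
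\begin{equation}\label{eq:generic}
\rho_{W,J}(c)=\rho_{W',J'}(c)>0\quad\text{never holds with }W\cap W'=\emptyset.
\end{equation}

Let $\rho=\rho_{\A,\B}(c)$, and let $u$ maximize the continuous function $\sum_\be d_\be M_\be$ on the simplex $\{u\in\R^\A_{\ge0}\mid\ip cu=1\}$. By homogeneity, $\rho>0$ and the maximum is $1/\rho$. By Lemma \ref{lem:dual}(iii), we can write $c=\rho\sum_\be d_\be c^\be$ with $c^\be\in E_\be$. Taking the inner product with $u$ and using Lemma \ref{lem:dual}(ii), we find
\begin{equation}\label{eq:tight}
\ip{c^\be}u=M_\be(u)\qquad\text{for all }\be\in\B.
\end{equation}
Let $S=\supp(u)$ and $K=\{\be\in\B\mid M_\be(u)>0\}\neq\emptyset$. For $\be\notin K$, the vector $c^\be$ vanishes on $S$. For $\be\in K$, let $\tilde c^\be$ be obtained from $c^\be$ by setting the coordinates outside $S$ to zero. Since $\A_\be\subseteq S$, Lemma \ref{lem:dual}(i) and (ii) give $\tilde c^\be\in E_\be$. Finally, for $N>0$ define $h$ by $h_\al=\log u_\al$ on $S$ and $h_\al=-N$ outside $S$.

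\smallskip
\textbf{Claim}: The set $K$ is $h$-connected.

\emph{Proof of the claim}. Let $\be\in K$. The smooth function $g\mapsto\log\ip{\tilde c^\be}{e^g}$ lies above the concave function $g\mapsto\check g(\be)$, and by \eqref{eq:tight} the two agree at $h$. So the gradient of the former at $h$ belongs to $\Lambda_h(\be)$, which gives $\supp(\tilde c^\be)\subseteq C_h(\be)$.

Join $\be,\be'\in K$ if the supports of $\tilde c^\be$ and $\tilde c^{\be'}$ intersect. It is enough to show that this graph is connected. Let $J$ be a component and $W=\bigcup_{\be\in J}\supp(\tilde c^\be)$. Then $c_\al=\rho\sum_{\be\in J}d_\be\tilde c^\be_\al$ for $\al\in W$, and so
\[
\sum_{\al\in W}c_\al u'_\al\ge\rho\sum_{\be\in J}d_\be M_\be(u')\qquad\text{for all }u'\in\R_{\ge0}^\A.
\]
At $u'=u$ both sides are equal and positive. Hence $\rho_{W,J}(c)=\rho$. Different components have disjoint sets $W$, so by \eqref{eq:generic} there is only one component. This proves the claim.

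\smallskip
By (a) and \eqref{eq:jensen}, a function $\ell\in\cL$ with $\ell\le h$ that is close enough to optimal at the barycenter of $K$ satisfies $\ell(\be)\ge\check h(\be)-1/N$ for all $\be\in K$. Insert this $\ell$, and the vector $s$ from (b), into \eqref{eq:nonneg}. We obtain
\[
\ip c{e^h}\ge e^{-1/N}\sum_{\be\in K}d_\be M_\be(e^h)-\sum_{\be\in\B\setminus K}d_\be M_\be(e^h).
\]
As $N\to\infty$ we have $e^h\to u$, and the inequality becomes $1\ge1/\rho$. This contradicts $\rho<1$.

\smallskip
\emph{Necessity.} Let $K$ be an $h$-connected set for which (a) or (b) fails, and let $\bar\be$ be its barycenter. To $\ell\in\cL$ and $s\in\Sigma$ we attach the vector $y\in\R^{\A\cup\B}$ with
\[
y_\al=e^{\ell(\al)-h_\al},\qquad y_\be=s_\be e^{\ell(\be)-\check h(\be)}.
\]
Adding a constant to $\ell$ rescales $y$, so we may normalize $\max_{\al\in\A}y_\al=1$. Then $\ell\le h$, and so $|y_\be|\le1$. The closure $Y$ of the set of normalized vectors is therefore compact. Choose $\mu\in\Lambda_h(\bar\be)$, and for $\be\in K$ choose $\lambda^\be\in\Lambda_h(\be)$ with support $C_h(\be)$. By \eqref{eq:amgm}, every $y\in Y$ satisfies
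\begin{equation}\label{eq:Y}
|y_\be|\le\prod_{\al\in C_h(\be)}y_\al^{\lambda^\be_\al}\le\sum_{\al\in\A}\lambda^\be_\al y_\al\quad(\be\in K),
\qquad
\prod_{\be\in K}|y_\be|^{1/|K|}\le\theta\sum_{\al\in\A}\mu_\al y_\al,
\end{equation}
where $\log\theta=\check h(\bar\be)-\frac1{|K|}\sum_{\be\in K}\check h(\be)$. In particular, the linear form
\[
G(y):=\sum_{\be\in K}\Big(\sum_{\al\in\A}\lambda^\be_\al y_\al-y_\be\Big)
\]
is nonnegative on $Y$.

Let $y\in Y$ be a zero of $G$. The equality case of the AM/GM inequality gives $y_\al=y_\be$ for all $\be\in K$ and $\al\in C_h(\be)$. As $K$ is $h$-connected, the coordinates $y_\be$ with $\be\in K$ have a common value $r\ge0$. If (a) fails, then $\theta<1$ by \eqref{eq:jensen}, and $r\le\theta\sum_\al\mu_\al y_\al$ by \eqref{eq:Y}. If (b) fails, then no vector in $Y$ is positive on all of $K$, so $r=0$. Fix $\be_0\in K$. In both cases there is $\tau>1$ such that $\tau y_{\be_0}\le\sum_\al\mu_\al y_\al$ at every zero of $G$ in $Y$.

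Choose $\kappa>0$ with $1+\kappa|\A|<\tau$. The linear form $P(y):=\sum_\al(\mu_\al+\kappa)y_\al-\tau y_{\be_0}$ is at least $\kappa$ at every zero of $G$ in $Y$. By compactness, for large $N$ and then small $\eta>0$, the form
\[
F(y):=NG(y)+P(y)-\eta\sum_{\be\in\B}y_\be=:\sum_{\al\in\A}a_\al y_\al-\sum_{\be\in\B}b_\be y_\be
\]
is positive on $Y$. All $a_\al$ and $b_\be$ are positive, so $c_\al=a_\al e^{-h_\al}$ and $d_\be=b_\be e^{-\check h(\be)}$ define a nonnegative pair. However,
\[
\ip c{e^h}-\sum_{\be\in\B}d_\be M_\be(e^h)=F(1,\ldots,1)=1+\kappa|\A|-\tau-\eta|\B|<0.
\]
By Lemma \ref{lem:dual}(iii), this pair is not decomposable.
\end{proof}

For signomials, condition (b) is vacuous. Over a bounded set, connectivity drops out as well.

\begin{corollary}\label{cor:conditional}
Every signomial \eqref{eq:sig} that is nonnegative on $X$ is $X$-SAGE if and only if $\check h$ is affine on $\conv(K)$ for every $h$ and every $h$-connected $K\subseteq\B$. If $X$ is bounded, this holds if and only if $\check h$ is affine on $\conv(\B)$ for every $h$.
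\end{corollary}
\begin{proof}
The first statement is Theorem \ref{thm:heights} with $\Sigma=\{(1,\ldots,1)\}$. For the second, only necessity needs proof. Let $\bar\be$ be the barycenter of $\B$ and put $\Phi(g)=\frac1{|\B|}\sum_{\be\in\B}\check g(\be)$. For a probability vector $\mu\in\R^\A$, let
\[
\sigma(\mu):=\sup_{g\in\R^\A}\big(\check g(\bar\be)-\ip\mu g\big)=\sup_{\z\in X}\Big\langle\bar\be-\sum_{\al\in\A}\mu_\al\al,\ \z\Big\rangle.
\]
Since $X$ is bounded, $\sigma$ is continuous and $\Phi(g)-\min_\al g_\al$ is bounded above.

Suppose that $\mu$ is positive and that no sum of its coordinates over a nonempty proper subset of $\A$ is an integer multiple of $1/|\B|$. The function $\Phi(g)-\ip\mu g$ is invariant under adding constants to $g$ and tends to $-\infty$ as $\max g-\min g\to\infty$. So it has a maximizer $g$. By the sum rule for superdifferentials, $\mu=\frac1{|\B|}\sum_\be\lambda^\be$ with $\lambda^\be\in\Lambda_g(\be)$. For a maximal $g$-connected set $J$, the coordinates of $\mu$ in $C_g(J)$ add up to $|J|/|\B|$. Hence $J=\B$, and so $\Phi(g)=\check g(\bar\be)$. It follows that $\Phi(h)-\ip\mu h\le\sigma(\mu)$ for every $h$.

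By continuity, this holds for all probability vectors $\mu$. For $\mu\in\Lambda_h(\bar\be)$ it reads $\Phi(h)\le\check h(\bar\be)$, and \eqref{eq:jensen} finishes the proof.
\end{proof}

\begin{example}
Let $X$ be the Euclidean unit ball and $|\B|\ge2$. If $h$ vanishes at one point $\al\in\A$ and is large elsewhere, then $\check h(\ga)=\|\ga-\al\|$. This is affine on $\conv(\B)$ only if $\B$ lies on a ray from $\al$. So over a ball, the certificate is never exact unless all exponents are collinear.
\end{example}

\section{Nonnegative polynomials with arbitrary negative terms}\label{sec:general}
From now on $X=\R^n$. Our aim is to replace the height functions in Theorem \ref{thm:heights} by clusters. The exponents may be real unless polynomials are mentioned. Lemma \ref{lem:lp} gives the following two links between these notions.

\begin{remark}\label{rem:cluster}
(i) Let $K$ be $h$-connected. The circuits $\supp(\lambda)\cup\{\be\}$, where $\be\in K$ and $\lambda$ is a vertex of $\Lambda_h(\be)$, form a cluster with set of inner points $K$ and set of outer points $C_h(K)$.

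(ii) Suppose that $T$ is $h$-flat for each circuit $T\cup\{\be\}$ of a cluster. Then $T\subseteq C_h(\be)$. So the set $K$ of inner points is $h$-connected, and all outer points lie in $C_h(K)$. This always applies to $h=0$.
\end{remark}

For an affine function $\ell$, we write $|\ell|$ for the height function $(|\ell(\al)|)_{\al\in\A}$ and $Z(\ell)$ for the set of zeros of $\ell$ in $\A$. A split cluster obstructs flatness for a simple reason.

\begin{lemma}\label{lem:notflat}
Let $V\subseteq\A$ with $V\not\subseteq Z(\ell)$. If $\conv(Z(\ell))$ meets $\conv(V)^\circ$, then $V$ is not $|\ell|$-flat.
\end{lemma}
\begin{proof}
An affine function $m\le|\ell|$ that agrees with $|\ell|$ on $V$ would be positive on $\conv(V)^\circ$ and nonpositive on $\conv(Z(\ell))$.
\end{proof}

The next lemma is a converse, and it is the main geometric step.

\begin{lemma}\label{lem:glue}
Let $U,U'\subseteq\A$ be nonempty and $V=U\cup U'$. Call an affine function \emph{separating} if it is nonnegative on $U$ and nonpositive on $U'$. Assume that $\conv(Z(\ell))\cap\conv(V)^\circ=\emptyset$ for every separating $\ell$ with $V\not\subseteq Z(\ell)$. Then $V$ is $|\ell|$-flat for every separating $\ell$.
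\end{lemma}
\begin{proof}
Let $\ell$ be separating with $V\not\subseteq Z(\ell)$. By polyhedral separation \cite[Theorem 20.2]{ro}, there is an affine function $m$ such that
\begin{equation}\label{eq:m}
m\ge0\text{ on }V,\qquad m|_V\ne0,\qquad m\le0\text{ on }Z(\ell).
\end{equation}
(If $Z(\ell)=\emptyset$, take $m=1$.) Since $m$ vanishes on $V\cap Z(\ell)$, both $\ell+\delta m$ and $\ell-\delta m$ are separating for small $\delta>0$.

Let $\cN$ be the pointed polyhedral cone formed by the restrictions of the separating functions to $\aff(V)$. If $\ell$ spans an extreme ray of $\cN$, then by the last observation $m$ is proportional to $\ell$ on $V$. So $\ell$ does not change sign on $V$. Consequently, every $\ell\in\cN$ can be written as
\begin{equation}\label{eq:pq}
\ell=p-q,
\end{equation}
where $p$ is a sum of extreme generators of $\cN$ that are nonnegative on $V$, and $-q$ is a sum of extreme generators that are nonpositive on $V$. Here $p=0$ on $U'$ and $q=0$ on $U$. So $p=\ell$ on $U$ and $q=-\ell$ on $U'$, and therefore $|\ell|=p+q$ on $V$.

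Suppose that $V$ is not $|\ell|$-flat for some separating $\ell$, and decompose its restriction as in \eqref{eq:pq}. Let $\ga$ be the barycenter of $V$. By Lemma \ref{lem:lp}(ii), the uniform distribution on $V$ is not a minimizer of $\ip{\cdot}{|\ell|}$ on $Q(\ga)$. Hence there is a probability vector $\mu\in\R^\A$ with
\[
\ga=\sum_{\al\in\A}\mu_\al\al\in\aff(V)\qquad\text{and}\qquad\ip\mu{|\ell|}<p(\ga)+q(\ga).
\]
We now let $\ga$ vary with $\mu$. The inequality is linear in $\mu$, so we may take $\mu$ to be a vertex of the polytope of probability vectors with mean in $\aff(V)$. Then $T=\supp(\mu)$ satisfies $\aff(T)\cap\aff(V)=\{\ga\}$, since otherwise $\mu$ could be perturbed in two opposite directions. From
\[
|p(\ga)-q(\ga)|=|\ell(\ga)|\le\ip\mu{|\ell|}<p(\ga)+q(\ga)
\]
we get $p(\ga)>0$ and $q(\ga)>0$. So there are extreme generators $p_0$ and $-q_0$ of $\cN$ with $p_0,q_0\ge0$ on $V$ and $p_0(\ga)=q_0(\ga)=1$.

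The function $p_0-q_0$ on $\aff(V)$ vanishes at $\ga$. It therefore extends to an affine function $\ell_0$ on $\R^n$ that vanishes on $T$. This function is separating, and $V\not\subseteq Z(\ell_0)$. Let $m$ satisfy \eqref{eq:m} for $\ell_0$, and write $\ell_0\pm\delta m=p_\pm-q_\pm$ on $\aff(V)$ as in \eqref{eq:pq}. Comparing values on $U$ and on $U'$ gives $p_++p_-=2p_0$ and $q_++q_-=2q_0$. By extremality, $p_\pm$ are multiples of $p_0$ and $q_\pm$ are multiples of $q_0$. Thus $m=ap_0+bq_0$ on $\aff(V)$ for some $a,b\in\R$. As $p_0$ and $q_0$ have disjoint nonempty supports in $V$, \eqref{eq:m} shows that $a,b\ge0$ and $m(\ga)=a+b>0$. But $m\le0$ on $T\subseteq Z(\ell_0)$ and $\ga\in\conv(T)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:geometry}
The following are equivalent.
\begin{itemize}
\item[\rm(1)] For every $h\in\R^\A$ and every $h$-connected $K\subseteq\B$, the set $C_h(K)$ is $h$-flat.
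\item[\rm(2)] The same holds for all $h=|\ell|$ such that $Z(\ell)$ spans a hyperplane of $\aff(\A)$.
\item[\rm(3)] No hyperplane splits a cluster.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (1) implies (2).

Assume (2), and suppose that the hyperplane $\{\ell=0\}$ splits a cluster with set of inner points $K$ and set of outer points $V$. Consider the pointed cone of affine functions on $\aff(\A)$ that are nonnegative at the points of $\A$ where $\ell\ge0$ and nonpositive at those where $\ell\le0$. It contains $\ell$, so one of its extreme generators does not vanish identically on $V$. This generator vanishes on $Z(\ell)$, so it also defines a hyperplane that splits the cluster. By extremality, its zeros in $\A$ span a hyperplane of $\aff(\A)$. Replace $\ell$ by this generator and let $h=|\ell|$. The outer points of each circuit of the cluster form an $h$-flat set, as witnessed by $\ell$ or $-\ell$. By Remark \ref{rem:cluster}(ii), $K$ is $h$-connected and $V\subseteq C_h(K)$. So $V$ is $h$-flat, contrary to Lemma \ref{lem:notflat}. Thus (2) implies (3).

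Assume (3). We prove (1) by induction on $|K|$, the case $|K|=1$ being Lemma \ref{lem:lp}(iii). If $|K|>1$, remove a leaf $\be$ of a spanning tree, so that $J=K\setminus\{\be\}$ is $h$-connected. By induction, there are affine functions $\ell_1,\ell_2\le h$ that agree with $h$ on $U=C_h(J)$ and on $U'=C_h(\be)$, respectively. The cluster of Remark \ref{rem:cluster}(i) has set of outer points $V=U\cup U'$, and the outer points of each of its circuits lie in $U$ or in $U'$. Since no hyperplane splits this cluster, the assumption of Lemma \ref{lem:glue} holds. The function $\ell_1-\ell_2$ is separating, so some affine function $m\le|\ell_1-\ell_2|$ agrees with $|\ell_1-\ell_2|$ on $V$. Then on $\A$ we have
\[
\tfrac12(\ell_1+\ell_2+m)\le\max(\ell_1,\ell_2)\le h,
\]
with equality throughout on $V=C_h(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:dictionary} and Theorem \ref{thm:heights}, the signed support is exact if and only if (a) and (b) hold for all $h$ and all $h$-connected $K$. By Lemma \ref{lem:lp}(iii) and Theorem \ref{thm:geometry}, the first requirement is equivalent to (G). By Remark \ref{rem:cluster}, the sets that are $h$-connected for some $h$ are precisely the sets of inner points of clusters. So the second requirement is equivalent to (S).
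\end{proof}

The same proof with $\Sigma=\{(1,\ldots,1)\}$ gives the result for the positive orthant.

\begin{corollary}\label{cor:orthant}
Let $\A,\B\subseteq\R^n$ be disjoint nonempty finite sets with $\B\subseteq\conv(\A)$. Every signomial \eqref{eq:sig} that is nonnegative on $\R^n$ is a sum of nonnegative circuit signomials and positive terms if and only if no hyperplane splits a cluster.
\end{corollary}

\begin{remark}\label{rem:single}
A cluster with a single inner point $\be$ is never split: apply Theorem \ref{thm:geometry} with $\B=\{\be\}$. If $\A$ is affinely independent, no cluster is split, because $\conv(\A\cap H)$ is then a face of $\conv(\A)$. This accounts for the case of one negative term and for the simplex case.
\end{remark}

\begin{example}\label{ex:plane}
Consider the two families
\begin{align*}
f_1&=c_0+c_1x^2+c_2y^2+c_3x^2y^2-d_1x-d_2y,\\
f_2&=c_0+c_1x^2+c_2y^2+c_3x^4-d_1x^3-d_2y.
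\end{align*}
\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[blue!15] (0,0)--(2,0)--(0,2)--cycle;
\draw (0,0) rectangle (2,2);
\draw[very thick] (0,2)--(0,0)--(2,0);
\draw[dashed] (0,0)--(2,2);
\fill (0,0) circle (2.5pt) (2,0) circle (2.5pt) (0,2) circle (2.5pt) (2,2) circle (2.5pt);
\draw[fill=white] (1,0) circle (2.5pt) (0,1) circle (2.5pt);
\node[below left] at (0,0) {$1$};
\node[below] at (1,-0.1) {$x$};
\node[below] at (2,0) {$x^2$};
\node[left] at (0,1) {$y$};
\node[left] at (0,2) {$y^2$};
\node[right] at (2,2) {$x^2y^2$};
\begin{scope}[xshift=5.5cm]
\fill[blue!15] (0,0)--(4,0)--(0,2)--cycle;
\draw (4,0)--(0,2);
\draw[very thick] (0,2)--(0,0)--(4,0);
\draw[dashed] (2,0)--(0,2);
\fill (0,0) circle (2.5pt) (2,0) circle (2.5pt) (4,0) circle (2.5pt) (0,2) circle (2.5pt);
\draw[fill=white] (3,0) circle (2.5pt) (0,1) circle (2.5pt);
\node[below left] at (0,0) {$1$};
\node[below] at (2,0) {$x^2$};
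\node[below] at (3,0) {$x^3$};
\node[below] at (4,0) {$x^4$};
\node[left] at (0,1) {$y$};
\node[left] at (0,2) {$y^2$};
\end{scope}
\end{tikzpicture}
\end{center}
For $f_1$, the diagonal splits the cluster formed by $\{1,x,x^2\}$ and $\{1,y,y^2\}$. So some nonnegative $f_1$ is not a SONC polynomial. For $f_2$, a cluster with two inner points must contain $\{1,x^3,x^4\}$ and $\{1,y,y^2\}$. The dashed line is the only line $H$ for which $\conv(\A\cap H)$ meets the open triangle, and it has $1$ and $x^4$ strictly on opposite sides. So every nonnegative $f_2$ is a SONC polynomial, although the subdivision along the dashed line separates the two negative terms.
\end{example}

The next example shows that exactness cannot be tested on pairs of negative terms.

\begin{example}
Let $\ga=(2,2,2)$, let $\A=\{\ga\pm2\mathbf e_i\mid i=1,2,3\}$ be the vertex set of an octahedron, and let $\B=\{\ga,\ \ga+\mathbf e_1+\mathbf e_3,\ \ga+\mathbf e_2-\mathbf e_3\}$ with $\eps=(1,1,1)$. The two horizontal diagonals and the two edges containing points of $\B$ give a cluster, and the horizontal plane through $\ga$ splits it. So the signed support is not exact.

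It becomes exact when any point of $\B$ is removed. The two edges are disjoint, so the pair of their midpoints is covered by Remark \ref{rem:single}. For a pair formed by $\ga$ and the midpoint of an edge, a simplex containing their barycenter must contain that edge and a diagonal, so the ``if'' part of Theorem \ref{thm:interior} applies.
\end{example}

We finish this section with unsigned supports. Let $\sS\subseteq\N^n$ be finite and $\sS_0=\sS\cap(2\N)^n$. Define circuits, clusters and splitting for $\sS$ as before, with $\sS_0$ in the role of $\A$ and with the inner point of a circuit allowed to be any point of $\sS\setminus T$.

\begin{corollary}\label{cor:unsigned}
Every nonnegative polynomial with support contained in $\sS$ is a SONC polynomial if and only if no hyperplane splits a cluster of $\sS$ and, in every cluster, the points outside $\sS_0$ form a linearly independent family modulo $2$. For exponential sums on $\R^n$ with exponents in a finite set $\sS\subseteq\R^n$, the same holds with $\sS_0=\sS$ and without the parity condition.
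\end{corollary}
\begin{proof}
Suppose that the conditions hold. Every cluster of a signed support contained in $\sS$ is a cluster of $\sS$, and if it is split, it is also split as a cluster of $\sS$. So (G) holds, and linear independence gives (S).

Conversely, take a cluster of $\sS$ with set of inner points $\B$ and set of outer points $V$, and put $\A=\sS_0\setminus\B$. Consider the following random walk, which stops on leaving $\B$. From $\be\in\B$, it picks uniformly a circuit of the cluster with inner point $\be$, and moves to an outer point of that circuit according to the barycentric coordinates of $\be$. A vertex of the convex hull of the points reachable from $\be$ cannot lie in $\B$, so the walk stops almost surely. Each step preserves the mean. So the final distribution $\lambda^\be$ of the walk started at $\be$ belongs to $Q(\be)$. The supports of the $\lambda^\be$ cover $V\setminus\B$, and $\conv(V\setminus\B)=\conv(V)$. If circuits with inner points $\be$ and $\be'$ share a point, then the supports of $\lambda^\be$ and $\lambda^{\be'}$ intersect.

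Hence $\B$ is $0$-connected with respect to $\A$. By condition (b) of Theorem \ref{thm:heights}, every choice of signs on $\B\setminus\sS_0$ is realized by some $\bv\in\{\pm1\}^n$. This is linear independence modulo $2$.

Now suppose that $H=\{\ell=0\}$ splits the cluster, and let $h=|\ell|$. The walk never jumps across $H$, and once in $H$ it stays there. So $\conv(\sS_0\cap H)=\conv(\A\cap H)$, and each $\supp(\lambda^\be)$ is $h$-flat. By Lemma \ref{lem:lp}(ii), $\B$ is $h$-connected and $V\setminus\B\subseteq C_h(\B)$. By Lemma \ref{lem:notflat}, the set $V\setminus\B$ is not $h$-flat. So condition (a) of Theorem \ref{thm:heights} fails for $(\A,\B)$, a contradiction.
\end{proof}

\section{Nonnegative polynomials with interior negative terms}\label{sec:interior}
\subsection{Nonseparability is necessary}
When all negative terms are interior, a height function that separates them can be deformed until their carriers touch. This is the idea behind Theorem \ref{thm:interior}. We first check that its condition on simplices is nonseparability in the sense of \cite{fft}. Let $\bar\be$ denote the barycenter of $\B$.

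\begin{lemma}\label{lem:nonsep}
The envelope $\check h$ is affine on $\conv(\B)$ for every $h$ if and only if every simplex with vertices in $\A$ that contains $\bar\be$ contains $\B$.
\end{lemma}
\begin{proof}
The support of a vertex of $\Lambda_h(\bar\be)$ spans a simplex that contains $\bar\be$ and on which $\check h$ is affine. This proves the ``if'' part. Conversely, let a simplex $\Delta$ contain $\bar\be$, and let $h$ be $0$ at its vertices and $1$ at the other points of $\A$. On $\conv(\A)$, the function $\check h$ is nonnegative with zero set $\Delta$. If it is affine on $\conv(\B)$, then it vanishes on $\B$, because it vanishes at $\bar\be$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
The ``if'' part follows from Lemma \ref{lem:nonsep} and Theorem \ref{thm:heights}, wherever $\B$ lies in $\conv(\A)$.

Now let the signed support be exact, with $\B\subseteq\conv(\A)^\circ$. Each $Q(\be)$ contains a vector with all coordinates positive. So $\B$ is $0$-connected, and condition (b) gives orthant domination. Suppose that some envelope is not affine on $\conv(\B)$. By \eqref{eq:jensen}, there is then $\mu\in Q(\bar\be)$ such that
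\[
D(h):=\ip\mu h-\frac1{|\B|}\sum_{\be\in\B}\check h(\be)
\]
takes a negative value. Among all $h$ with $D(h)<0$, choose one for which the total number of vertices of the faces $\Lambda_h(\be)$, $\be\in\B$, is largest. Since $\check h(\bar\be)\le\ip\mu h$, the envelope $\check h$ is not affine on $\conv(\B)$. By condition (a), $\B$ is not $h$-connected.

Let $J\subsetneq\B$ be a maximal $h$-connected set, let $\mathbf 1_W$ be the indicator vector of $W=C_h(J)$, and put $h_t=h+t\mathbf 1_W$. On $\Lambda_h(\be)$, the function $\ip{\cdot}{\mathbf 1_W}$ is identically $1$ if $\be\in J$ and identically $0$ otherwise. Hence the interval
\[
I:=\{t\in\R\mid\Lambda_h(\be)\subseteq\Lambda_{h_t}(\be)\text{ for all }\be\in\B\}
\]
is defined by one affine inequality for each $\be$ and each vertex of $Q(\be)$ outside $\Lambda_h(\be)$, and these inequalities are strict at $t=0$.

A positive vector $\lambda\in Q(\be)$ has $0<\ip\lambda{\mathbf 1_W}<1$. Comparing it with $\Lambda_h(\be)$ for some $\be\in J$ shows that $I$ is bounded above, and doing so for some $\be\notin J$ shows that $I$ is bounded below. The function $t\mapsto D(h_t)$ is affine on $I$, so it is negative at an endpoint. At that endpoint a further vertex of some $Q(\be)$ becomes a minimizer. This contradicts the choice of $h$, and Lemma \ref{lem:nonsep} completes the proof.
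\end{proof}

\subsection{Recognizing exact signed supports}
Theorem \ref{thm:geometry} leaves finitely many height functions to be tested, and Theorem \ref{thm:interior} allows us to encode the subset sum problem with two negative terms.

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
For a rational $h$, linear programming computes the carriers and the maximal $h$-connected sets $K$ in polynomial time, and decides whether each $C_h(K)$ is $h$-flat. Subsets of flat sets are flat, so the maximal sets suffice. By Remark \ref{rem:cluster}, condition (S) amounts to one linear system over $\mathbb F_2$ for each maximal $0$-connected set. By Theorem \ref{thm:geometry}(2), condition (G) requires testing at most $|\A|^n$ height functions, each of polynomial size. This proves the first statement, and it shows that non-exactness has a certificate verifiable in polynomial time.

For hardness, let $w_1,\ldots,w_k$ and $r<\sum_iw_i$ be positive integers. Deciding whether $r$ is the sum of a subset of the $w_i$ is NP-complete \cite{gj}. In $\R^{k+1}$, put
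\[
\al_i=(2k\mathbf e_i,0),\qquad\al_i'=(2k\mathbf e_i,2kw_i),\qquad\ga_t=(2,\ldots,2,2t).
\]
Let $\A=\{\al_i,\al_i'\mid1\le i\le k\}$, $\B=\{\ga_{r-1/2},\ga_{r+1/2}\}$ and $\eps=(1,1)$. The substitution $\xi_i=k\lambda_{\al_i'}$ identifies $Q(\ga_t)$ with $\{\xi\in[0,1]^k\mid\sum_iw_i\xi_i=t\}$. In particular $\B\subseteq\conv(\A)^\circ$, and the barycenter of $\B$ is $\ga_r$.

If $r=\sum_{i\in I}w_i$, then the simplex with vertices $\al_i'$ ($i\in I$) and $\al_i$ ($i\notin I$) contains $\ga_t$ only for $t=r$. Suppose instead that $r$ is not a subset sum, and let $\Delta$ be a simplex with vertices in $\A$ that contains $\ga_r$. The set of $t$ with $\ga_t\in\Delta$ is the image of a face of the cube under $\xi\mapsto\sum_iw_i\xi_i$. It is thus an interval containing $r$ whose endpoints are integers different from $r$, and so $\B\subseteq\Delta$. By Theorem \ref{thm:interior}, the signed support is exact if and only if $r$ is not a subset sum.
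\end{proof}

\section{Conclusions and discussions}\label{sec:end}
We have determined the signed and the unsigned supports on which nonnegative polynomials and SONC polynomials coincide, both over $\R^n$ and over the positive orthant. We have also characterized exactness of conditional SAGE certificates over convex sets. The following questions are not settled here.
\begin{itemize}
\item The criterion of Corollary \ref{cor:conditional} ranges over all height functions, and Theorem \ref{thm:geometry} reduces it to hyperplanes only for $X=\R^n$. Is there a similar description for polyhedral $X$, perhaps in terms of the sublinear circuits of \cite{mnt}?
\item The reduction in Theorem \ref{thm:complexity} uses exponents of exponential size. Does recognition remain hard when the degree is bounded?
\item On a signed support that is not exact, one can ask by how much the negative terms of a nonnegative polynomial must be scaled down to reach the SONC cone. It would be useful to bound this factor in terms of the split clusters.
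\end{itemize}

\end{document}
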